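\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{keylemma}[thm]{Key Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\ND}{ND}
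\DeclareMathOperator{\Tw}{Tw}
\newcommand{\op}{^{\operatorname{op}}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\icat}{\mathsf{Cat}_{\infty}}
\newcommand{\mX}{\mathscr{X}}
\newcommand{\mY}{\mathscr{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title[Cubical decompositions of simplicial categories]
{Cubical decompositions of simplicial categories: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18N60; Secondary: 55S45, 18G90}
\keywords{Simplicial category, $\infty$-category, cubical set, homotopy colimit,
Andr\'e-Quillen cohomology}

\begin{abstract}
We give a short direct proof that every $(\infty,1)$-category is the homotopy colimit
of its cubes, and is equivalent to a cell complex with one cell for each non-degenerate
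cube. This repairs the main theorem of Blanc and Meadows, which fails when the cubes are
glued only along their non-degenerate faces. We deduce a cubical cochain complex for
Andr\'e-Quillen cohomology, with no cofibrancy assumption.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A simplicial set is assembled from its non-degenerate simplices, and its cohomology can
be read off from this presentation. For a simplicial category $\mX$ one would like to do
the same with cubes, since invariants such as Toda brackets measure the failure to fill
in the boundary of a cube. Blanc and Meadows take this approach to the $k$-invariants of
$\mX$ in \cite{BM}. Their main result (Theorem A there, stated in detail as Theorem 4.9)
presents the quasi-category $X$ associated to $\mX$ as the homotopy colimit of its
non-degenerate cubes $I^n\to X$. It is derived from a decomposition into all cubes,
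\cite[Theorem 3.1]{BM}.

The aim of this note is to prove these decompositions directly. One correction is
unavoidable. The diagram specified in \cite[Definition 4.1]{BM} consists of the
non-degenerate cubes and the face maps between them, and \emph{for this diagram the
theorem is false}, even when $\mX$ is the category $0\to 1$ (Proposition \ref{pfalse}).
A non-degenerate cube may have degenerate faces, and nothing in the diagram collapses
them. If instead each cube is attached along its whole boundary, the theorem holds
with no hypotheses:

\begin{thma}
Let $X$ be any simplicial set, such as the quasi-category of a simplicial category.
In the Joyal model structure:
\begin{enumerate}
\item[(a)] $X$ is the homotopy colimit of all its cubes $I^n\to X$.
\item[(b)] $X$ is naturally equivalent to a cell complex with one cell $I^n$ for each
non-degenerate cube $I^n\to X$. It is the homotopy colimit of the closed cells, over the
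poset of non-degenerate cubes.
\end{enumerate}
\end{thma}
\noindent These are Theorems \ref{tall} and \ref{tnd}.\medskip

The proof has two steps. Write $LX$ for the homotopy colimit in (a). A cube times an
interval is again a cube, so $L$ carries inequalities between maps of posets to natural
transformations. For a poset $P$ with joins, the inequalities $p\leq a\vee p\geq a$
then contract the mapping spaces of $LP$, so that $LP\simeq P$. In particular, $L$ is
correct on cubes and on simplices, and the general case follows from the universal
property of a Kan extension.

The corrected statement suffices for the application to cohomology in
\cite[Theorem B]{BM}:

\begin{thmb}
Let $\mY$ be a fibrant simplicial category, and $F$ a system of abelian groups on its
twisted arrow category. Then $H^k_Q(\mY;HF)$ is the $(k+1)$-st cohomology group of the
limit, over all cubes $x\colon I^n\to\fN\mY$, of the complexes
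$$
\bigoplus_{\ell[u,v]=0}F(x(u\leq v))\to\bigoplus_{\ell[u,v]=1}F(x(u\leq v))
\to\dotsb\to\bigoplus_{\ell[u,v]=n}F(x(u\leq v))~.
$$
Here $[u,v]$ is an interval of length $\ell[u,v]$ in $I^n$, and the $j$-th degree
consists of the intervals of length $j$.
\end{thmb}
\noindent This is Theorem \ref{tcoh}. We do not discuss the obstruction classes of
\cite[Theorem C]{BM}.

\begin{mysubsection}{Earlier work}
The proof of (a) in \cite{BM} uses marked cubical sets, Cisinski's regular localizers,
and the Quillen equivalence between cubical and simplicial sets of Doherty, Kapulkin,
Lindsey, and Sattler \cite{DKLS}. For a quasi-category $X$, that equivalence contains
the first assertion of (b). It is proved by means of an auxiliary functor
$Q\colon\sSet\to\cSet$ and a combinatorial theory of cones. Doherty extended it to
cubes without connections in \cite{Do}. We use none of these results, and no model
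structure on cubical sets.

When \emph{all} order-preserving maps between cubes are allowed, the comparison with
simplices is easy, because a simplex is a retract of a cube (see \cite[\S 2]{HR}, and
\cite{Ca} for a higher-dimensional analogue). The idempotents needed for this are not
available in the usual cube category.

The ingredients of our argument are classical. The contraction $p\leq a\vee p\geq a$ is
Quillen's \cite[\S 1.5]{Q}, and is applied here to mapping spaces rather than to a
classifying space. Transporting homotopies by multiplying with an interval is familiar
from Grothendieck's theory of test categories \cite{Ma}. The deduction of Theorem B
follows the usual comparison of cellular and simplicial cochains.
\end{mysubsection}

\begin{notn}
Categories, and in particular posets, are identified with their nerves. We write
$[m]=(0<\dotsb<m)=\Delta^m$ and $I^n=[1]^n$. Let $\gamma\colon\sSet\to\icat$ be the
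localization at the Joyal equivalences; it is usually omitted from the notation.
Homotopy colimits in the Joyal model structure are colimits in $\icat$
(see \cite[\S 1.3.4]{HA}), and we denote both by $\hocolim$.
The Quillen equivalence between simplicial sets and simplicial categories is
$\fC\dashv\fN$ (see \cite[Theorem 2.2.5.1]{HTT}). Numbered references to \cite{BM} are
to the arXiv version.
\end{notn}

\begin{mysubsection}{Organization}
Section \ref{scub} collects the facts we need about cubical sets. Section \ref{sall}
contains the main argument. Non-degenerate cubes, and the counterexample, are treated in
Section \ref{snd}, and cohomology in Section \ref{scoh}.
\end{mysubsection}

\section{Cubical Sets and Triangulation}\label{scub}

This section contains only standard material.

\begin{mysubsection}{Cubes and cells}\label{scells}
The category $\square$ has the posets $I^n$ $(n\geq0)$ as objects. Its morphisms are
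generated by the \emph{faces} $d_{i,e}$, which insert $e\in\{0,1\}$ as the $i$-th
coordinate; the \emph{degeneracies}, which omit a coordinate; and the
\emph{connections}, which replace two adjacent coordinates by their maximum or minimum.
Presheaves on $\square$ form the category $\cSet$, with representable objects
$\square^n$. A cube of a cubical set is \emph{degenerate} if it is obtained from
another by a degeneracy or connection.

We use the following consequences of the normal form for maps in $\square$
(see \cite[Theorem 5.1]{GM}, \cite[\S 1.2]{DKLS}, and \cite[\S 1.3]{Ci}).
Each map is a composite of degeneracies and connections, followed by faces.
Each cube $z$ of a cubical set $A$ is uniquely of the form $xs$, with $x$
non-degenerate and $s$ a composite of degeneracies and connections.
Finally, $\sk_nA$ is obtained from $\sk_{n-1}A$ by attaching one copy of $\square^n$
along $\partial\square^n$ for each non-degenerate $n$-cube.

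\emph{Triangulation} is the colimit-preserving functor $T\colon\cSet\to\sSet$ with
$T\square^n=I^n$. It preserves monomorphisms, and takes $\partial\square^n$ to the
union $\partial I^n$ of the facets of $I^n$. Its right adjoint is given by
$(UX)_n=\Hom(I^n,X)$. We write $\square_{/X}$ for $\square_{/UX}$: its objects are the
cubes $x\colon I^n\to X$, and its morphisms are the maps of $\square$ over $X$.
\end{mysubsection}

\begin{lemma}\label{lcells}
For each cubical set $A$ and simplicial set $X$, the canonical maps
$$
\hocolim_{\square^n\to A}I^n\longrightarrow TA
\qquad\text{and}\qquad
\hocolim_{\Delta^m\to X}\Delta^m\longrightarrow X
$$
are equivalences.
\end{lemma}

\begin{proof}
The source of the first map is $\widehat TA$, where $\widehat T$ is the
colimit-preserving functor from presheaves of \emph{spaces} on $\square$ to $\icat$
with $\widehat T\square^n=I^n$. Coproducts, pushouts along monomorphisms, and increasing
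unions of sets are also homotopy colimits of spaces, so $\widehat T$ takes these
colimits of cubical sets to homotopy colimits. So does $T$, since monomorphisms are
Joyal cofibrations. The map $\widehat TA\to TA$ is an equivalence for $A=\square^n$,
hence for finite-dimensional $A$ by induction on the dimension, and hence for all $A$.
The same argument applies to simplices.
\end{proof}

\section{The Homotopy Colimit of All Cubes}\label{sall}

We now study the functor
$$
L\colon\sSet\to\icat~,\qquad LX:=\hocolim_{(x\colon I^n\to X)\in\square_{/X}}I^n~.
$$
Write $\iota_x\colon I^n\to LX$ for the structure maps, and $\vare_X\colon LX\to X$ for
the natural map with $\vare_X\iota_x=x$. A vertex $a$ of $X$ is a $0$-cube, so it
determines an object $\hat a$ of $LX$.

\begin{thm}\label{tall}
The map $\vare_X\colon LX\to X$ is an equivalence for every simplicial set $X$.
\end{thm}

We first treat posets.

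\begin{lemma}\label{lposet}
Let $P$ and $Q$ be posets.
\begin{enumerate}
\item[(a)] $L[0]\simeq[0]$.
\item[(b)] Each object of $LP$ is equivalent to $\hat a$ for some $a\in P$.
\item[(c)] If $f,g\colon P\to Q$ are order-preserving and $f\leq g$, there is a natural
transformation $Lf\Rightarrow Lg$ which is invertible at $\hat a$ whenever $f(a)=g(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The category $\square_{/[0]}=\square$ has the terminal object $I^0$.

(b) The universal cocone factors through the full subcategory of $LP$ on the objects
equivalent to some $\iota_x(v)$. The inclusion of this subcategory thus has a section,
and so is essentially surjective. Each vertex $v\colon I^0\to I^n$ is a map in
$\square$, so $\iota_x(v)\simeq\hat a$ for $a=x(v)$.

(c) Let $h\colon P\times[1]\to Q$ restrict to $f$ and $g$ at the two ends. Since
$\square$ is closed under $-\times[1]$, we have a functor
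$$
h_\sharp\colon\square_{/P}\to\square_{/Q}~,\qquad h_\sharp x:=h\circ(x\times\Id_{[1]})~.
$$
Since $-\times[1]$ preserves colimits in $\icat$, the maps $\iota_{h_\sharp x}$
assemble to
$$
LP\times[1]~\simeq~\hocolim_{x\in\square_{/P}}\,(I^n\times[1])\longrightarrow LQ~.
$$
The two end faces of $I^n\times[1]$ are morphisms $fx\to h_\sharp x$ and
$gx\to h_\sharp x$ in $\square_{/Q}$, natural in $x$. Therefore this map restricts to
$Lf$ and $Lg$ at the ends. Its component at $\hat a$ is the arrow $\iota_y$, for the
$1$-cube $y=h(a,-)$. If $f(a)=g(a)$, then $I^1\to I^0$ is a morphism of $\square_{/Q}$
out of $y$, so $\iota_y$ factors through $I^0$ and is invertible.
\end{proof}

\begin{keylemma}\label{lkey}
If the poset $P$ has binary joins, $\vare_P\colon LP\to P$ is an equivalence.
\end{keylemma}

\begin{proof}
The functor $\vare_P$ sends $\hat a$ to $a$. By Lemma \ref{lposet}(b), it suffices to
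show that $M:=\Map_{LP}(\hat a,\hat b)$ is contractible if $a\leq b$, and empty
otherwise. The latter is clear, since $M$ maps to $\Map_P(a,b)$.

Assume $a\leq b$. The $1$-cube from $a$ to $b$ gives a point of $M$. Define
$j,c\colon P\to P$ by $j(p)=a\vee p$ and $c(p)=a$. Then $\Id\leq j\geq c$, with
$j(a)=a=c(a)$ and $j(b)=b$. Lemma \ref{lposet}(c) provides natural transformations
$$
\Id\overset{\eta}{\Longrightarrow}Lj\overset{\theta}{\Longleftarrow}Lc
$$
for which $\eta_{\hat a}$, $\eta_{\hat b}$, and $\theta_{\hat a}$ are invertible.
Let $J\colon M\to\Map_{LP}(Lj(\hat a),Lj(\hat b))$ be the map induced by $Lj$.
Naturality gives homotopies of maps defined on $M$:
$$
\eta_{\hat a}^{\ast}\circ J\simeq(\eta_{\hat b})_{\ast}
\qquad\text{and}\qquad
\theta_{\hat a}^{\ast}\circ J\simeq(\theta_{\hat b})_{\ast}\circ Lc~.
$$
The first shows that $J$ is an equivalence. The second shows that $J$ is
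null-homotopic, because $Lc$ factors through $L[0]\simeq[0]$. Thus $M$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tall}]
We use the pointwise formula for left Kan extensions, which is valid along any functor
(see \cite[\S 6.4]{Ci}). It shows that $L$ is the left Kan extension of
$\gamma|_\square$ along $\square\to\sSet$. By Lemma \ref{lcells}, it also shows that
$\gamma$ is the left Kan extension of $\gamma|_\Delta$ along $\Delta\to\sSet$. So the
spaces of natural transformations into a functor $G\colon\sSet\to\icat$ satisfy
$$
\Nat(L,G)\simeq\Nat(\gamma|_\square,G|_\square)
\qquad\text{and}\qquad
\Nat(\gamma,G)\simeq\Nat(\gamma|_\Delta,G|_\Delta)~,
$$
naturally in $G$. By Key Lemma \ref{lkey}, $\vare\colon L\to\gamma$ is an equivalence on
every $I^n$ and every $[m]$. Composition with $\vare$ therefore gives equivalences
$$
\Nat(L,L)\xrightarrow{\ \simeq\ }\Nat(L,\gamma)
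\qquad\text{and}\qquad
\Nat(\gamma,L)\xrightarrow{\ \simeq\ }\Nat(\gamma,\gamma)~.
$$
By the second, there is an $s\colon\gamma\to L$ with $\vare s\simeq\Id$. Then
$\vare(s\vare)\simeq\vare$, so $s\vare\simeq\Id$ by the first.
\end{proof}

\begin{remark}
The proof uses only that $\square$ contains the faces and degeneracies and is closed
under $-\times[1]$. So Theorem \ref{tall} holds equally for cubes without connections,
with symmetries, or with all order-preserving maps. In particular, it covers both
descriptions of $\square$ given in \cite[\S 2.1]{BM}.
\end{remark}

\section{Decomposition into Non-degenerate Cubes}\label{snd}

In this section we pass to the non-degenerate cubes, and explain why they must be glued
along their degenerate faces too.

\begin{defn}
For a cube $y$ of a simplicial set $X$, let $\langle y\rangle\subseteq UX$ be the cubical
subset it generates. Let $\ND(X)$ be the set of non-degenerate cubes of $X$, with
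$x\leq y$ if $x\in\langle y\rangle$. By \S\ref{scells}, this means that $x$ is an
iterated face of $y$, so $\ND(X)$ is a poset. The \emph{closed cell} of $y\in\ND(X)$ is
$T\langle y\rangle$, the image of $y\colon I^n\to TUX$.
\end{defn}

\begin{thm}\label{tnd}
For every simplicial set $X$, the counit $TUX\to X$ is a Joyal equivalence. Its source is
the union of the simplicial sets $X^{(n)}:=T\sk_nUX$, where $X^{(-1)}=\emptyset$ and
$$
X^{(n)}~=~X^{(n-1)}\ \cup_{\coprod_x\partial I^n}\ \coprod_x I^n
$$
is a homotopy pushout, with $x$ ranging over the non-degenerate $n$-cubes of $X$.
Moreover,
$$
X~\simeq~\hocolim_{y\in\ND(X)}T\langle y\rangle~.
$$
\end{thm}

\begin{proof}
The map $\vare_X$ is the composite $LX\to TUX\to X$. The first arrow is an equivalence
by Lemma \ref{lcells}, so the second is one by Theorem \ref{tall}. The pushouts are
obtained by applying $T$ to the skeletal filtration of $UX$.

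For the last claim, we check that $UX$ is the colimit of the $\langle y\rangle$ in
presheaves of spaces. The fiber of $\hocolim_y\langle y\rangle\to UX$ over a cube $z$ is
the nerve of the poset $\{y\in\ND(X):z\in\langle y\rangle\}$. Write $z=xs$ as in
\S\ref{scells}. Since $s$ has a section, $\langle z\rangle=\langle x\rangle$. Thus $x$
is the least element of this poset, and the fiber is contractible. Now apply the
colimit-preserving functor $\widehat T$, which agrees with $T$ on cubical sets by Lemma
\ref{lcells}.
\end{proof}

\begin{corollary}
Let $\mX$ be a simplicial category, and $X$ the coherent nerve of a fibrant replacement
of $\mX$. In the Bergner model structure,
$$
\mX~\simeq~\hocolim_{\square_{/X}}\fC(I^n)~\simeq~\fC(TUX)~\simeq~
\hocolim_{y\in\ND(X)}\fC(T\langle y\rangle)~.
$$
\end{corollary}

\begin{proof}
Apply the left Quillen equivalence $\fC$ to Theorems \ref{tall} and \ref{tnd}.
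\end{proof}

Now let $\square^{\ND}_{/X}$ be the category of \cite[Definition 4.1]{BM}: its objects
are the non-degenerate cubes of $X$, and its morphisms are the composites of face maps
over $X$.

\begin{prop}\label{pfalse}
If the quasi-category $X$ has a non-degenerate edge, the canonical map
$$
Z:=\hocolim_{\square^{\ND}_{/X}}I^n\longrightarrow X
$$
is not an equivalence. For $X=[1]$, there is no equivalence $Z\simeq X$ at all.
\end{prop}

\begin{proof}
Let $B\mathbb N$ be the additive monoid $\mathbb N$, viewed as a category with one
object. The functors $I^n\to B\mathbb N$ sending $u\leq v$ to its length
$\sum_i(v_i-u_i)$ commute with face maps, so they induce
$\lambda\colon Z\to B\mathbb N$.

Let $f\colon[1]\to X$ be non-degenerate, and let $\mu\colon I^3\to[1]$ be the majority
function, so $\mu(t)=1$ if and only if $t_1+t_2+t_3\geq2$. The map $\mu$ restricts to
the identity of $[1]$ on each edge whose two fixed coordinates differ. Every degeneracy
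or connection $I^3\to I^2$ collapses such an edge. Hence the cube $f\mu$ is
non-degenerate.

Its edge from $(0,0,0)$ to $(1,0,0)$ gives a morphism $g$ of $Z$ with $\lambda(g)=1$, so
$g$ is not invertible. However, $g$ maps to an identity in $X$. This proves the first
claim.

Both ends of $g$ are equivalent in $Z$ to the object given by the $0$-cube $f(0)$, since
vertex inclusions are composites of face maps. So $Z$ has a non-invertible
endomorphism, while $[1]$ has none.
\end{proof}

\begin{remark}
The discrete simplicial category $[1]$ is fibrant and cofibrant, and its composition
maps are injective, so it satisfies the hypotheses of \cite[Theorem 4.9]{BM}. The step
that fails is \cite[Lemma 4.8]{BM}. The constant $1$-cube at $0$ factors through a
$0$-cube, and also through an edge of $\mu$. No chain of face maps connects these two
factorizations, since the map out of $I^1$ is injective in only one of them. Thus
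$\square^{\ND}_{/X}\to\square_{/X}$ is not cofinal.
\end{remark}

\section{Andr\'e-Quillen Cohomology via Cubes}\label{scoh}

We conclude by identifying the cellular cochains of the decomposition in Theorem
\ref{tnd}. Fix a fibrant simplicial category $\mY$, and let $Y=\fN\mY$.

\begin{mysubsection}{Coefficients}\label{scoef}
For a simplicial set $K$, set $\Tw(K)_k=\Hom([k]\op\ast[k],K)$. The functor $\Tw$
preserves colimits and monomorphisms, and takes equivalences of quasi-categories to
equivalences of quasi-categories (see \cite[\S 5.2.1]{HA}). The realization of $\Tw(K)$
is a subdivision of that of $K$ (see \cite[Appendix 1]{Se}). For a poset $P$, $\Tw(P)$
is the poset of intervals $[u,v]$ under inclusion. In particular, $\Tw(I^n)$ is the
poset of faces of the cube.

Harpaz, Nuiten, and Prasma show that coefficients for the Andr\'e-Quillen cohomology of
$\mY$ are functors $M$ from $\Tw(Y)$ to spectra, and that
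$$
H^k_Q(\mY;M)~\cong~\pi_{-k-1}\lim M
$$
(see \cite[Corollaries 3.3.1 and 3.3.2]{HNP}). We fix a functor $F\colon\Tw(Y)\to\Ab$,
and take $M$ to be the diagram $HF$ of Eilenberg-Mac~Lane spectra. Suspending $M$ only
shifts the degrees. For the $k$-invariants of $\mX$ pulled back along a map $\phi$ from
$\mY$ to the $(n-1)$-st Postnikov section of $\mX$ $(n\geq2)$, one takes
$F(f\colon a\to b)=\pi_n(\Map_{\mX}(\phi a,\phi b),\phi f)$.
\end{mysubsection}

\begin{construction}\label{ccochain}
Let $A$ be a cubical set over $UY$. For an $n$-cube $x$ of $A$, let $F(x)$ be the value
of $F$ on the diagonal of the corresponding map $I^n\to Y$. The inclusion of a facet is a
morphism of $\Tw(I^n)$, so it induces $F(d_{i,e})\colon F(xd_{i,e})\to F(x)$.

Let $C^n(A)$ be the group of functions $c$ on $A_n$, with $c(x)\in F(x)$, which vanish
on degenerate cubes. Set
$$
(\delta c)(x)~=~\sum_{i,e}(-1)^{i+e}\,F(d_{i,e})\,c(xd_{i,e})~.
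$$
If $x=ys$ for a degeneracy or connection $s$, then $s$ restricts to the identity on two
facets. These contribute $c(y)$ with opposite signs, and all other facets of $x$ are
degenerate. So $\delta c$ again vanishes on degenerate cubes. As usual,
$\delta^2=0$, because each face of codimension two occurs twice, with opposite signs.

For a cube $x\colon\square^n\to UY$, write $C^\ast_x$ for $C^\ast(\square^n)$. The
non-degenerate $j$-cubes of $\square^n$ are the intervals of length $j$, so this is the
complex displayed in Theorem B.
\end{construction}

\begin{thm}\label{tcoh}
There are isomorphisms
$$
H^k_Q(\mY;HF)\cong H^{k+1}(C^\ast(UY))
\qquad\text{and}\qquad
C^\ast(UY)\cong\lim_{x\in(\square_{/Y})\op}C^\ast_x~.
$$
\end{thm}

For a simplicial set $K$ over $Y$, let $S^\ast(K)$ denote the normalized cochains of
$\Tw(K)$ with coefficients in $F$. Thus a cochain assigns to each simplex an element of
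the value of $F$ at its last vertex. This is the standard complex computing a homotopy
limit, so $H^kS^\ast(K)\cong\pi_{-k}\lim_{\Tw(K)}HF$. The functor $S^\ast$ takes
colimits to limits, and monomorphisms to surjections. For $K\subseteq K'$, we denote the
kernel of $S^\ast(K')\to S^\ast(K)$ by $S^\ast(K',K)$.

\begin{lemma}\label{lrel}
Let $(P,K)$ be $(I^n,\partial I^n)$, or $(\Delta^m,\Lambda^m_i)$ with $0<i<m$. For any
map $P\to Y$, the complex $S^\ast(P,K)$ is the ordinary normalized cochain complex of the
pair $(\Tw P,\Tw K)$, with constant coefficients in the value of $F$ on the long edge
of $P$.
\end{lemma}

\begin{proof}
A simplex of $P$ outside $K$ contains both the least and the greatest element of $P$.
So a simplex of $\Tw P$ outside $\Tw K$ has the whole interval $P$ as its last vertex.
\end{proof}

\begin{lemma}\label{linv}
If $K\to Y$ is a Joyal equivalence, $S^\ast(Y)\to S^\ast(K)$ is a quasi-isomorphism.
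\end{lemma}

\begin{proof}
Factor the map as $K\to K'\to Y$, where $K'$ is a quasi-category obtained from $K$ by
filling inner horns in countably many stages. Each $S^\ast(\Delta^m,\Lambda^m_i)$ is
acyclic by Lemma \ref{lrel}, since $\Tw\Delta^m$ and $\Tw\Lambda^m_i$ are both weakly
contractible. So $S^\ast(K')\to S^\ast(K)$ is the limit of a tower of surjective
quasi-isomorphisms, and is itself a quasi-isomorphism. Finally, $K'\to Y$ is an
equivalence of quasi-categories, hence so is $\Tw K'\to\Tw Y$, and the two limits of
$HF$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcoh}]
The second isomorphism is immediate: a compatible family of cochains on all the cubes
$\square^n\to UY$ is the same as a cochain on $UY$.

By \S\ref{scoef}, Theorem \ref{tnd}, and Lemma \ref{linv}, we have
$H^k_Q(\mY;HF)\cong H^{k+1}S^\ast(TUY)$. It therefore suffices to construct a
quasi-isomorphism $\rho\colon S^\ast(TA)\to C^\ast(A)$ for each cubical set $A$ over
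$UY$.

The pair $(\Tw I^n,\Tw\partial I^n)$ is the barycentric subdivision of the $n$-cube and
its boundary. Let $z_n$ be its fundamental chain, with the standard orientation, so that
$$
\partial z_n=\sum_{i,e}(-1)^{i+e}(d_{i,e})_\ast z_{n-1}~.
$$
Given $c\in S^\ast(TA)$ and $x\in A_n$, pull $c$ back to $\Tw(I^n)$ along $x$, and push
each of its values forward to $F(x)$ along the unique arrow to the top face. This gives
an ordinary cochain $c_x$ with coefficients in $F(x)$, and $c\mapsto c_x$ commutes with
coboundaries. For $c$ of degree $n$, set
$$
(\rho c)(x):=c_x(z_n)~.
$$
If $x$ is degenerate, it factors through $I^{n-1}$. All $n$-simplices of $\Tw(I^{n-1})$
are degenerate, so $(\rho c)(x)=0$. The restriction of $c_x$ to a facet is
$F(d_{i,e})\,c_{xd_{i,e}}$, so the formula for $\partial z_n$ gives
$\rho\delta=\delta\rho$. Thus $\rho$ is a chain map, natural in $A$.

On the kernels of restriction from $\sk_nA$ to $\sk_{n-1}A$, it induces a map
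$$
\prod_xS^\ast(I^n,\partial I^n)\longrightarrow\prod_xF(x)~,
$$
where $x$ ranges over the non-degenerate $n$-cubes, and the target is concentrated in
degree $n$. By Lemma \ref{lrel}, each component evaluates the cochains of an $n$-disc
relative to its boundary on the fundamental class, so it is a quasi-isomorphism.
By induction, $\rho$ is a quasi-isomorphism for each $\sk_nA$. Both towers of
restriction maps consist of surjections, so the same holds for $A$.
\end{proof}

\begin{remark}
Theorem \ref{tcoh} does not need the hypothesis on composition in
\cite[Theorem 5.10]{BM}. Apart from the grading, which is that of \cite{HNP}, it differs
from the formulation there in two ways.

First, the signs in \cite[Construction 5.3]{BM} must be replaced by those of
\S\ref{ccochain}; otherwise $\delta^2\neq0$ on a square with coefficients $\mathbb Z$.

Second, the limit must be taken over $\square_{/Y}$ rather than $\square^{\ND}_{/Y}$.
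Indeed, let $Y=[1]$ and let $F$ be constant at $\mathbb Z$, so that $S^\ast(Y)$ has
cohomology only in degree $0$. Assigning $1$ to every edge of every non-degenerate cube
defines a $1$-cocycle in the limit over $\square^{\ND}_{/Y}$. It is not a coboundary,
since all coboundaries vanish on the edge of $\mu$ from $(0,0,0)$ to $(1,0,0)$.
\end{remark}

\end{document}
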